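\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ho}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Twisted modules for Heisenberg vertex operator algebras]{Crossed tensor category of twisted modules for Heisenberg vertex operator algebras and the infinite Tambara--Yamagami category}
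\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any finite group of real orthogonal automorphisms of the rank $d$ Heisenberg vertex operator algebra $M(1)$. We construct a $G$-crossed braided tensor category that contains every finite length twisted $M(1)$-module. Its constraints are given by analytic continuation of twisted intertwining operators. No cofiniteness condition is available here. Instead, we diagonalize periods of the Heisenberg current, prove that products of the resulting intertwining operators converge, and show that associativity is a partial Fourier transform.

For $G=\{\pm1\}$ we compute all the constraints. The result is the infinite Tambara--Yamagami category predicted by Galindo, Lentner and M\"oller. Its equivariantization is a braided tensor category containing all the irreducible $M(1)^+$-modules, including those of twisted type.
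\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Tensor categories of twisted $M(1)$-modules}
A central expectation in orbifold theory is that the twisted modules for a vertex operator algebra $V$ and a finite automorphism group $G$ form a $G$-crossed braided tensor category. For rational $V$, Y.-Z. Huang formulated this as a conjecture on twisted intertwining operators (\cite{H2,H3}, see also \cite{DH}). R. McRae obtained the crossed category under the assumption that a suitable category of $V^G$-modules is already a vertex tensor category (\cite{Mc}). The main analytic difficulty is the convergence and associativity of intertwining operators. The standard method derives both from differential equations of finite order, which come from $C_1$-cofiniteness (\cite{H1}).

This method fails for the simplest example, the Heisenberg algebra $M(1)$ with the involution $\theta=-1$. By T. Abe's fusion rules (\cite{A}), two twisted modules have nonzero intertwining operators into every Fock module $M(1,\lambda)$. Their tensor product therefore cannot have finite length. For larger groups, even the fusion rules among three irreducible twisted modules can be infinite.

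We show that the expected structure exists once multiplicity spaces are allowed to be spaces of test functions. Let $\h_\R$ be a Euclidean space of dimension $d$, with complexification $\h$. For a real vector space $E$, let $\Sigma(E)$ be the space of entire functions that decay faster than any exponential along $E$ (see Section \ref{sec:sigma}). Write $F_{g,\lambda}$ for the irreducible $g$-twisted module of momentum $\lambda\in\h^g$, write $F_g$ for its underlying Fock space, and set $\ell(g)=\operatorname{codim}\h^g$. Our main result is the following (Theorems \ref{thm:assoc} and \ref{thm:cat}).

\begin{theorem}\label{thm:main}
Let $G\subset O(\h_\R)$ be finite. There is a $G$-crossed braided tensor category $\cC=\bigoplus_{g\in G}\cC_g$ of weak twisted $M(1)$-modules, containing all those of finite length, with the following properties.
\begin{itemize}
\item[(1)] The tensor product of irreducible modules is
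\[
F_{g,\lambda}\boxtimes F_{h,\mu}=F_{gh}\otimes\Sigma(\R^{e}),\qquad e=\tfrac12\big(\ell(g)+\ell(h)-\ell(gh)\big),
\]
where the zero modes act by affine functions on $\R^e$.
\item[(2)] For irreducible $W_1,W_2,W_3$, the space $\Hom(W_1\boxtimes W_2,W_3)$ is a dense subspace of the space of twisted intertwining operators of type $\binom{W_3}{W_1\,W_2}$. It is the whole space whenever the fusion rule is finite.
\item[(3)] Products of these intertwining operators converge for $|z_1|>|z_2|>0$, and iterates converge for $|z_2|>|z_1-z_2|>0$. The associativity and braiding isomorphisms are given by analytic continuation.
\end{itemize}
\end{theorem}

Here a tensor category is an additive $\C$-linear monoidal category. We do not claim that $\cC$ is abelian or rigid. Density in (2) refers to convergence of each matrix coefficient.

Several of the ideas we use are classical. Correlation functions of twist fields were computed on covering surfaces in \cite{Z,DFMS,HV}. Labelling free boson blocks by periods of the current, and treating them as Gaussian vectors, goes back to \cite{DVV,Se}. The change of polarization is that of the Weil representation (\cite{LV}). To obtain a tensor category, we also need one normalization of all intertwining operators that is compatible with sewing and for which associativity preserves test functions. We obtain it from regularized periods along paths joining the punctures.

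\subsection{The infinite Tambara--Yamagami category}
C. Galindo, S. Lentner and S. M\"oller proposed that for $G=\{\pm1\}$ the crossed category should be an infinite version of a Tambara--Yamagami category (\cite[Section 6]{GLM}, cf. \cite{TY}). A. Mar\'in-Salvador defined and classified such categories in the setting of Hilbert spaces, with the Heisenberg conformal net as the motivating example (\cite{MS}). On the vertex algebra side, D. Adamovi\'c, X. Lin and J. Yang constructed a tensor category of $M(1)^+$-modules in rank one. Their category excludes the modules of twisted type, which they showed are not $C_1$-cofinite (\cite{ALY}).

We prove the prediction in every rank, allowing complex momenta and logarithmic modules (Theorem \ref{thm:TY} and Corollary \ref{cor:orb}).

\begin{theorem}
Let $G=\{\pm1\}$ and $T=M(1)(\theta)$. Then $T\boxtimes T=M(1)\otimes\Sigma(\h_\R)$, and $\cC$ has the Tambara--Yamagami associativity constraints for the bicharacter $e^{\pi i(\lambda,\mu)}$. In particular, the associator of $T,T,T$ is the Fourier transform
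\[
f\longmapsto 2^{-d/2}\int_{\h_\R}e^{-\pi i(x,x')}f(x')\,dx'.
\]
The equivariantization of $\cC$ is a braided tensor category containing $M(1)^\pm$, $M(1,\lambda)$ and $M(1)(\theta)^\pm$.
\end{theorem}

\section{Preliminaries}

\subsection{Twisted modules and conformal blocks}
In this subsection we fix notation, following \cite{FLM,FS,H2}. We often write $\lambda\mu$ for $(\lambda,\mu)$.

For $g\in G$, the twisted Heisenberg algebra has generators $a(r)$, where $r\in\mathbb Q$ and $a\in\ker(g-e^{2\pi ir})$, with
\[
[a(r),b(s)]=r(a,b)\delta_{r+s,0}.
\]
Let $F_g$ be the polynomial algebra on the $a(r)$ with $r<0$. Suppose that $K$ is a vector space with commuting operators $(a,p)$ depending linearly on $a\in\h^g$. We call $p$ the \emph{momentum}. Then $F_g\otimes K$ is a weak $g$-twisted module with $a(0)=(a,p)$. The finite length modules are those with $\dim K<\infty$, and the irreducible ones are the $F_{g,\lambda}=F_g\otimes\C_\lambda$.

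The current is the $\h$-valued one-form $J(t)$ defined by $\Res\,(at^r,J(t))=a(r)$. Its creation part is denoted by $J_-(t)$.

A \emph{configuration} consists of distinct points $z_1,\dots,z_k\in\C$ with $k\geq2$, the point $z_0=\infty$, and a principal $G$-bundle on $X=\C\setminus\{z_1,\dots,z_k\}$. Let $y$ be the coordinate on $X$, and put $t_i=y-z_i$ and $t_0=1/y$. The bundle is trivialized over the universal cover of a punctured disc at each $z_i$. Let $\cL$ be the associated local system with fibre $\h_\R$. Near $z_i$ its sections satisfy $f(e^{2\pi i}t_i)=g_if(t_i)$ for some $g_i\in G$.

Let $\Omega$ be the space of holomorphic $\cL_\C$-valued one-forms on $X$ whose expansions $\sum_r c_rt_i^{r-1}dt_i$ have $r$ bounded below. The subspaces $\Omega_{\log}$ and $\Omega_0$ are defined by $r\geq0$ and by $r>0$, respectively.

Put $W=\bigotimes_{i=0}^kF_{g_i,\lambda_i}$, and let $v\in W$ be the product of the vacuum vectors. A \emph{block} is a functional $\psi$ on $W$ such that, for each $w\in W$, the $k+1$ series $\psi(J(t_i)w)$ are the expansions of a single form $\psi(J(y)w)\in\Omega$. The module at $\infty$ is dual to the \emph{output} module $F_{g_0^{-1},-\lambda_0}$, and the other modules are the \emph{inputs}.

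On families of blocks there are commuting covariant derivatives
\[
(\nabla_i\psi)(w)=\partial_{z_i}\psi(w)-\psi(L_i(-1)w).
\]
Since $[L(-1),J]=\partial J$, we have
\begin{equation}\label{eq:nabla}
(\nabla_i\psi)(J(y)w)=\partial_{z_i}\psi(J(y)w)-\psi(J(y)L_i(-1)w).
\end{equation}
Flat families have the usual covariance given by the Virasoro Ward identities. Translating all the points by $b$ applies $e^{bL(-1)}$ to the output. Scaling them by $\epsilon$ applies $\epsilon^{L(0)}$ to the output and $\epsilon^{-L(0)}$ to the inputs. For $k=2$, flat families are the \emph{twisted intertwining operators}, through the formula
\[
\psi(w_0\otimes w_1\otimes w_2)=\langle w_0,e^{z_2L(-1)}\cY(w_1,z_1-z_2)w_2\rangle.
\]

\subsection{Twisted periods}
The real vector space $\Lambda=H_1(X,\cL)$ has a skew intersection form. Its radical $Z$ is spanned by the small loops around the $z_i$ with coefficients in $\h_\R^{g_i}$. A \emph{polarization} is a maximal isotropic subspace $\fa\subset\Lambda$. It contains $Z$.

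An \emph{open cycle} $\delta$ is a finite sum of paths carrying flat sections of $\cL$, with no boundary in $X$. The paths may end at a puncture $z_i$ along a ray, with a coefficient $a\in\h_\R^{g_i}$ and a chosen branch of $\log t_i$. Compact cycles are included. Integrals over the ends are regularized as follows. If $(a,\omega)=\sum c_rt^{r-1}dt$, then the integral from $t=t_*$ to the puncture is
\begin{equation}\label{eq:fp}
-c_0\log t_*-\sum_{r\neq0}\frac{c_r}{r}t_*^r.
\end{equation}
Define $\hat\delta\in\fa^*$ by $\hat\delta(\gamma)=\gamma\cdot\delta$. An end with coefficient in $(1-g_i)\h_\R$ can be replaced by a small loop, so open cycles represent all locally finite homology classes. By Poincar\'e duality, every element of $\fa^*$ is of the form $\hat\delta$.

\begin{lemma}\label{lem:periods}
Let $\fa$ be a polarization.
\begin{itemize}
\item[(1)] For each $\xi\in\fa_\C^*$ there is a unique $\omega_\xi\in\Omega_{\log}$ with $\int_\gamma\omega_\xi=2\pi i\,\xi(\gamma)$ for all $\gamma\in\fa$.
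\item[(2)] There is a symmetric bidifferential $B(y,y')$ with values in $\cL_\C$ in each variable, whose only singularity is the double pole $\mathrm{id}\,dy\,dy'/(y-y')^2$ and whose $\fa$-periods vanish. In each variable it has only exponents $r>0$ at the punctures. It satisfies $\int_\delta B(\cdot,y')=\omega_{\hat\delta}(y')$.
\item[(3)] Put $\tau_\delta(\xi)=\frac1{2\pi i}\int_\delta\omega_\xi$. There is a real symmetric form $\cE$ on $\fa^*$ with $\im\tau_\delta(\xi)=\cE(\hat\delta,\xi)$ for real $\xi$. It is positive definite on $\{\xi:\xi|_Z=0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C\to\mathbb P^1$ be the branched cover defined by the $G$-bundle. Then $\Lambda/Z=(H_1(C,\R)\otimes\h_\R)^G$. The spaces $\Omega_0$ and $\Omega_{\log}$ consist of the equivariant $\h$-valued differentials on $C$ that are holomorphic, respectively have at most simple poles over the punctures. Thus (1) and the positivity in (3) follow from the Hodge decomposition and Riemann's bilinear relations on $C$ (\cite{F}).

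Averaging a symmetric bidifferential of the second kind on $C$ over $G\times G$, and normalizing its double pole, gives a bidifferential $B_0$ with the singularities required in (2). Let $\gamma$ be a compact cycle. A residue computation at each crossing gives
\begin{equation}\label{eq:swap}
\int_{y'\in\gamma}\int_{y\in\delta}B_0-\int_{y\in\delta}\int_{y'\in\gamma}B_0=2\pi i\,\gamma\cdot\delta.
\end{equation}
The double $\fa$-periods of $B_0$ are therefore symmetric. We remove them by subtracting an element of $\operatorname{Sym}^2\Omega_0$, and this gives $B$. The form $\int_\delta B(\cdot,y')$ has no jump across $\delta$, because the pole has no residue. It has at most simple poles at the ends. By \eqref{eq:swap} and (1), it equals $\omega_{\hat\delta}$.

For the rest of (3), it suffices to show that the real part of $\int_\delta\int_{\delta'}B$ is symmetric in $\delta$ and $\delta'$. Changing the order of integration at a crossing adds a purely imaginary number. At a common end, the singular part of $B$ contributes a real multiple of
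\[
\int_0^{t_*}\Big(\frac1{t-t_*'}-\frac1t\Big)dt.
\]
By \eqref{eq:fp}, the real part of this integral is $\log|t_*-t_*'|-\log|t_*t_*'|$, which is symmetric.
\end{proof}

\subsection{A space of test functions}\label{sec:sigma}
Let $E$ be a finite-dimensional real vector space. We denote by $\Sigma(E)$ the Fr\'echet space of entire functions $f$ on $E_\C$ such that
\[
\sup_{x,x'\in E,\ |x'|\leq R}e^{R|x|}\,|f(x+ix')|<\infty\qquad\text{for all }R>0.
\]
It is stable under real linear changes of variables and under complex translations. It is stable under multiplication by polynomials, by exponentials of complex linear forms, and by $e^{iR(x)}$ for real quadratic forms $R$. Shifting contours shows that it is also stable under partial Fourier transforms.

This is a Gelfand--Shilov space. The Hermite functions form a basis of it, and the coefficient sequences are those that are $O(e^{-R\sqrt{|n|}})$ for every $R$ (\cite{La}). We use two consequences. First, $\Sigma(E)$ is nuclear and
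\[
\Sigma(E)\ho\Sigma(E')=\Sigma(E\oplus E').
\]
Second, the polynomial multiples of any decaying Gaussian are dense. Indeed, the operations above carry the standard Gaussian to any other one.

\section{Gaussian blocks and associativity}

In this section, we construct the eigenvectors of the periods of the current and normalize them. We then show that the normalization survives parallel transport, change of polarization and sewing.

\subsection{Gaussian blocks}
For a block $\psi$ and an open cycle $\delta$, define the functional
\[
(P_\delta\psi)(w)=\frac1{2\pi i}\int_\delta\psi(J(y)w).
\]
Small loops around the punctures act by the zero modes. Hence $\xi\in\fa^*_\C$ determines the momenta $\lambda_0,\dots,\lambda_k$ through $\xi|_Z$. We call these the \emph{external momenta}. The vector space $W$ does not depend on them.

\begin{proposition}\label{prop:gauss}
\begin{itemize}
\item[(1)] For each $\xi\in\fa_\C^*$, the blocks satisfying $P_\gamma\psi=\xi(\gamma)\psi$ for all $\gamma\in\fa$ form a line. This line contains a block $\psi_\xi$ with $\psi_\xi(v)=1$.
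\item[(2)] Fix $\xi|_Z$, and let $x$ denote the remaining coordinates of $\xi$. The functions $x\mapsto\psi_\xi(w)$ are exactly the polynomials in $x$. Every block with these external momenta is a formal sum of Taylor coefficients of $\psi_\xi$ at $x=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\omega_\xi^{\rm reg}$ be the collection of expansions of $\omega_\xi$ with the residue terms removed. Let $B^{\rm reg}$ be the collection of expansions of $B$ at pairs of punctures, with the local contraction of two currents subtracted when the punctures coincide. Both involve only exponents $r>0$.

Define $\psi_\xi(J_-\cdots J_-v)$ as a sum over partial matchings of the currents. Each pair contributes $B^{\rm reg}$, and each unmatched current contributes $\omega_\xi^{\rm reg}$. For local variables $u_1,\dots,u_n$ at any of the punctures, the commutation relations give
\begin{equation}\label{eq:wick}
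\psi_\xi\Big(J(y)\prod_jJ_-(u_j)v\Big)=\omega_\xi(y)\,\psi_\xi\Big(\prod_jJ_-(u_j)v\Big)+\sum_lB(y,u_l)\,\psi_\xi\Big(\prod_{j\neq l}J_-(u_j)v\Big).
\end{equation}
Thus $\psi_\xi$ is a block with the required periods.

Let $W_n$ be the span of the vectors with at most $n$ creation operators. Suppose that a block $\psi$ vanishes on $W_{n-1}$, where $n\geq1$. Then $\psi(J(y)w)\in\Omega_0$ for $w\in W_{n-1}$. Hence the restriction of $\psi$ to $W_n$ is given by an element of $\operatorname{Sym}^n\Omega_0$, which we call its symbol. If $\psi$ is an eigenvector of the $\fa$-periods, these forms have zero $\fa$-periods, so the symbol vanishes. By induction, an eigenvector is determined by its value on $v$. This proves (1).

The Taylor coefficients of $\psi_\xi$ of order $n$ vanish on $W_{n-1}$, and their symbols form a basis of $\operatorname{Sym}^n\Omega_0$. Both statements of (2) follow.
\end{proof}

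By \eqref{eq:nabla}, the $\nabla_i$ commute with the periods over compact cycles. The lines $\C\psi_\xi$ therefore form a flat line bundle over the universal cover of the configuration space. In particular, every multiple of $\psi_\xi$ extends to a flat holomorphic family on that cover.

\subsection{Admissible families}
We now let $\xi$ vary, including its external momenta. On families indexed by $\xi\in\fa_\C^*$, set
\[
D_\delta=P_\delta-\frac1{2\pi i}\partial_{\hat\delta}.
\]

\begin{lemma}\label{lem:D}
We have $D_\delta\psi_\xi=\tau_\delta(\xi)\psi_\xi$, and $D_\delta$ commutes with each $\nabla_i$.
\end{lemma}

\begin{proof}
Integrate \eqref{eq:wick} over $\delta$, coefficient by coefficient in the $u_j$. We claim that $B(y,u)$ gives $\omega_{\hat\delta}^{\rm reg}(u)$. By Lemma \ref{lem:periods}(2), we only have to examine the singular part at an end. There the two ways of integrating are
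\[
\sum_{r\geq1}u^{r-1}\int_{t_*}^0rt^{-r-1}dt=\frac1{t_*-u},\qquad
\int_{t_*}^0\frac{dt}{(t-u)^2}=\frac1{t_*-u}+\frac1u.
\]
They differ exactly by the residue term, which proves the claim. So the sum over $l$ in \eqref{eq:wick} integrates to $\partial_{\hat\delta}\psi_\xi$, and the first formula follows.

For the second statement, \eqref{eq:nabla} shows that only the ends of $\delta$ at $z_i$ matter. Suppose that $\delta$ arrives at $z_i$ with coefficient $a$, so that $\partial_{\hat\delta}\lambda_i=a$. The operator $L_i(-1)$ depends on $\lambda_i$ through the term $\lambda_i(-1)$. Therefore
\[
(\partial_{\hat\delta}\nabla_i\psi)(w)=(\nabla_i\partial_{\hat\delta}\psi)(w)-\psi(a(-1)w).
\]
Differentiating \eqref{eq:fp} with respect to $z_i$ produces the boundary term $c_1=\psi(a(-1)w)$. Thus the same identity holds with $2\pi iP_\delta$ in place of $\partial_{\hat\delta}$. The two extra terms cancel in $D_\delta$.
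\end{proof}

\begin{definition}
An \emph{admissible family} is a family $\Psi_\xi=c\,e^{2\pi iQ(\xi)}\psi_\xi$, where $c\neq0$ and $Q$ is a complex quadratic form with $\im Q(\xi)=\frac12\cE(\xi,\xi)$ for real $\xi$.
\end{definition}

For fixed external momenta, each $\Psi_\xi(w)$ is a polynomial times a decaying Gaussian in the remaining variables, by Lemma \ref{lem:periods}(3).

\begin{lemma}\label{lem:crit}
Let $\Psi_\xi=f(\xi)\psi_\xi$, where $f$ is entire and not identically zero. Then $\Psi$ is admissible if and only if
\begin{equation}\label{eq:crit}
D_\delta\Psi=r_\delta\Psi\qquad\text{with $r_\delta$ a real linear form on $\fa^*$}
\end{equation}
for all $\delta$. It suffices to check this for a set of $\delta$ whose $\hat\delta$ span $\fa^*$. Parallel transport preserves admissible families and the forms $r_\delta$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:D}, condition \eqref{eq:crit} reads
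\begin{equation}\label{eq:logf}
\partial_{\hat\delta}f=2\pi i(\tau_\delta-r_\delta)f.
\end{equation}
These equations say that $f=ce^{2\pi iQ}$ and $\im\partial_{\hat\delta}Q=\cE(\hat\delta,\cdot)$. The last statement holds because $D_\delta$ commutes with the $\nabla_i$.
\end{proof}

For every polarization, $\fa^*$ is fibred over $Z^*$. We consider four kinds of operators on functions:
\begin{itemize}
\item multiplication by a nonzero constant;
\item multiplication by $e^{2\pi iR}$, where $R$ is a real quadratic form;
\item a real linear change of variables over $Z^*$;
\item a Fourier transform in some of the fibre variables.
\end{itemize}
A composite of these is called a \emph{standard operator}. Over each point of $Z^*_\C$, it is an isomorphism between the spaces $\Sigma$ of the fibres.

\begin{proposition}\label{prop:change}
Let $\Psi$ and $\Psi'$ be admissible families on the same configuration, with polarizations $\fa$ and $\fa'$. There is a unique standard operator $U$ such that $\Psi(w)=U\Psi'(w)$ for all $w\in W$. If both families are extended flatly, then $U$ is constant.
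\end{proposition}

\begin{proof}
Uniqueness follows from Proposition \ref{prop:gauss}(2) and the density of the polynomial multiples of a Gaussian.

For existence, choose cycles $\alpha_j,\beta_j$ $(1\leq j\leq m)$ giving a symplectic basis of $\Lambda/Z$, such that
\[
\fa'=Z\oplus\langle\alpha_1,\dots,\alpha_m\rangle,\qquad
\fa=Z\oplus\langle\beta_1,\dots,\beta_l,\alpha_{l+1},\dots,\alpha_m\rangle.
\]
Put $x_j=\xi(\alpha_j)$. The matrix $\partial_{x_n}\tau_{\beta_j}$ is symmetric by \eqref{eq:swap}. By \eqref{eq:logf}, so is $\partial_{x_n}r_{\beta_j}$. After multiplying $\Psi'$ by a real quadratic phase, we may therefore assume that $P_{\beta_j}\Psi'=\frac1{2\pi i}\partial_{x_j}\Psi'$. For $s\in\C^l$, set
\[
\Phi=\int_{\R^l}e^{-2\pi i(s_1x_1+\dots+s_lx_l)}\,\Psi'\,dx_1\cdots dx_l.
\]
The integral converges absolutely and defines a block. The value $\Phi(v)$ is a Gaussian integral, hence nonzero. Integration by parts gives $P_{\beta_j}\Phi=s_j\Phi$ for $j\leq l$. Thus $\Phi=f(\xi)\psi_\xi$ for the polarization $\fa$, with $f$ entire.

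We check that $\Phi$ is admissible. By \eqref{eq:crit}, $P_\delta$ acts on $\Psi'$ as a real linear combination of coordinates and of the operators $\frac1{2\pi i}\partial$. The Fourier transform preserves such combinations. Hence
\[
P_\delta\Phi=\Big(\frac1{2\pi i}\partial_\eta+r\Big)\Phi
\]
for a real vector $\eta$ and a real linear form $r$. Comparing with Lemma \ref{lem:D} shows that $\partial_{\eta-\hat\delta}\psi_\xi$ is a multiple of $\psi_\xi$. Evaluating on $v$ shows that it is zero. So the form $\omega=\omega_{\eta-\hat\delta}$ has $\omega^{\rm reg}=0$. Then $(y-z_1)\omega/dy$ and $(y-z_2)\omega/dy$ are both flat sections, which forces $\omega=0$. Thus $\eta=\hat\delta$, and $\Phi$ is admissible by Lemma \ref{lem:crit}.

Finally, $\Psi$ and $\Phi$ differ by a constant and a real quadratic phase. All the operations used commute with the $\nabla_i$, which gives the last statement.
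\end{proof}

\subsection{Sewing and associativity}
Let $\Psi^1$ and $\Psi^2$ be flat admissible families on $X_1$ and $X_2$. Suppose that the output of $\Psi^2$ and the $j$-th input of $\Psi^1$ have the same monodromy $g$. Scale the second configuration by a small $\epsilon$, translate it to $z_j$, and contract the two families over $F_g$. We call the result their \emph{sewing}. It is indexed by the pairs $(\xi_1,\xi_2)$ that give the same momentum to the intermediate module.

The required estimate is proved in Appendix \ref{app}. Let $\mathsf N$ be the oscillator part of $L(0)$, and give each $F_g$ its usual Hilbert norm.

\begin{lemma}\label{lem:estimate}
Fix vectors in some of the tensor factors of $W$, and regard $\psi_\xi$ as a functional on the other factors. Let $\epsilon>0$ be small, in terms of the configuration only. Then $\psi_\xi\circ\epsilon^{\mathsf N}$ is bounded, with norm at most
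\[
C(1+|\xi|)^Ce^{c(\epsilon)|\xi|^2},\qquad\text{where }c(\epsilon)\to0\text{ as }\epsilon\to0.
\]
The same holds, locally uniformly in $y$, if we insert a current at a point $y\in X$ with $|t_i(y)|>2\epsilon$ for each of these other factors.
\end{lemma}

\begin{proposition}\label{prop:sew}
For small $\epsilon$, the sewing converges absolutely and is a flat admissible family for the polarization $\fa_1+\fa_2$. Iterated sewings do not depend on the order of contraction. Sewing commutes with the operators of Proposition \ref{prop:change}, applied to either factor.
\end{proposition}

\begin{proof}
The scaling inserts $\epsilon^{\mathsf N}$ in the intermediate module. We divide this factor between the two sides. By Lemma \ref{lem:estimate}, a single or iterated sewing is then a contraction of Hilbert--Schmidt tensors, and it converges absolutely. For small $\epsilon$, the growth $e^{c(\epsilon)|\xi|^2}$ is dominated by the Gaussian decay in the fibre variables of either factor. Fubini's theorem gives the last statement.

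Let $t=y-z_j$. Divide $\epsilon^{\mathsf N}$ into $\epsilon^{2\mathsf N/3}$ and $\epsilon^{\mathsf N/3}$, in both possible ways. We see that a current inserted in $\Psi^1$ gives a convergent sum for $|t|>2\epsilon^{2/3}$. A current inserted in $\Psi^2$ gives a convergent sum for $|t|<\frac12\epsilon^{1/3}$. On the overlap the two sums have the same Laurent coefficients, obtained by inserting $a(r)$ in the intermediate module. They glue to an element of $\Omega$, so the sewing is a block. It is flat, and it is an eigenvector of the periods over $\fa_1$ and $\fa_2$. Its value on $v$ has nonzero leading term in $\epsilon$.

The subspace $\fa=\fa_1+\fa_2$ is isotropic. Suppose that $\gamma$ is orthogonal to $\fa$. Then $\gamma$ is orthogonal to the cycles on the neck. Hence its Mayer--Vietoris boundary in $H_0(S^1,\cL)\cong(\h_\R^g)^*$ vanishes, and $\gamma=\gamma_1+\gamma_2$ with $\gamma_i\in H_1(X_i,\cL)$. Each $\gamma_i$ is orthogonal to $\fa_i$, so it lies in $\fa_i$. Thus $\fa$ is a polarization. The Mayer--Vietoris sequence also identifies $\fa^*$ with the space of compatible pairs $(\xi_1,\xi_2)$.

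It remains to check \eqref{eq:crit}. We may assume that $\delta$ crosses the neck radially at a point $t_*$, with a $g$-invariant coefficient. Extend its two parts to open cycles $\delta_1$ on $X_1$ and $\delta_2$ on $X_2$. The added pieces run from $t_*$ to $0$ and from $\infty$ to $t_*$. Their contributions are computed by \eqref{eq:fp} from the same Laurent series, so they cancel. The Leibniz rule for $\partial_{\hat\delta}$ now shows that $D_\delta$ acts on the sewing as $D_{\delta_1}+D_{\delta_2}$. This is multiplication by the real linear form $r_{\delta_1}+r_{\delta_2}$.
\end{proof}

\begin{theorem}\label{thm:assoc}
Consider a product and an iterate
\[
\langle w_0,\cY_1(w_1,z_1)\cY_2(w_2,z_2)w_3\rangle,\qquad
\langle w_0,\cY_3(\cY_4(w_1,z_1-z_2)w_2,z_2)w_3\rangle
\]
of admissible families of intertwining operators, belonging to the same $G$-bundle.
\begin{itemize}
\item[(1)] For fixed external and intermediate momenta, they converge absolutely for $|z_1|>|z_2|>0$ and for $|z_2|>|z_1-z_2|>0$, respectively. The convergence holds in the space $\Sigma$ of the remaining variables.
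\item[(2)] Both extend to the universal cover of the configuration space, and a unique standard operator carries the iterate to the product.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:sew}, both expressions are flat admissible families when the sewing parameter is small. They therefore extend to the universal cover, and Proposition \ref{prop:change} gives (2).

For (1), we may set $z_1=1$. With the momenta fixed, the product is a fixed power of $z_2$ times a power series in $z_2^{1/|G|}$. Its continuation is a holomorphic function with values in $\Sigma$. By the identity theorem, this function has the same monodromy on the whole region $0<|z_2|<1$. So its Laurent series, which is the given series, converges absolutely there. The iterate is treated in the same way, with $z_2=1$ and the variable $z_1-1$.
\end{proof}

\section{Crossed tensor category structure on twisted $M(1)$-modules}

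\subsection{Objects and tensor products}
An object of $\cC_g$ is a finite direct sum of modules $F_g\otimes K$, where
\[
K=\Sigma(E)\otimes K_0,\qquad p=\pi+p_0.
\]
Here $\pi:E\to\h^g_\R$ is a linear map, acting by multiplication, and $K_0$ is a finite-dimensional space with momentum $p_0$. Morphisms are the continuous linear maps $K\to K'$ that commute with the momentum. Taking $E=0$ gives all the finite length modules.

An element $h\in G$ defines an isomorphism $F_g\to F_{hgh^{-1}}$ by $a(r)\mapsto(ha)(r)$. It acts on objects by keeping the space $K$ and replacing $p$ by $hp$.

For $g_1,\dots,g_k\in G$, we use real configurations $z_1>\dots>z_k$. The bundle has monodromy $g_i$ at $z_i$ and is trivialized over the lower half-plane. This also fixes the trivializations at the punctures. These configurations form a contractible set, and their output has monodromy $g_1\cdots g_k$.

For each pair $(g,h)$, choose a polarization $\fa$ and a flat admissible family $\cY_{g,h}$. The loops around the two inputs are independent in $\Lambda$. We can therefore choose a splitting
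\[
\fa^*=\h_\R^g\oplus\h_\R^h\oplus E_{g,h}
\]
whose first two coordinates are the input momenta. The output momentum is a real linear function $\mu(\lambda_1,\lambda_2,x)$. Define
\begin{equation}\label{eq:tensor}
(F_g\otimes K_1)\boxtimes(F_h\otimes K_2)=F_{gh}\otimes\big(K_1\ho K_2\ho\Sigma(E_{g,h})\big),\qquad p=\mu(p_1,p_2,x).
\end{equation}
This is an object of $\cC_{gh}$, and it is functorial in both variables.

If $K_1$ and $K_2$ are finite-dimensional and $|z|$ is small, the coefficients of $\cY_{g,h}(\cdot,z)$ take values in \eqref{eq:tensor}. Indeed, they decay in the directions where $\mu$ is constant, and scaling contributes the factor $z^{\mu^2/2}$.

\subsection{Associativity and braiding}

\begin{theorem}\label{thm:cat}
The tensor product \eqref{eq:tensor} makes $\cC$ a $G$-crossed braided tensor category with the properties stated in Theorem \ref{thm:main}.
\end{theorem}

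\begin{proof}
We first define the constraints for irreducible modules, as standard operators depending on the input momenta. Each is supplied by Proposition \ref{prop:change}.
\begin{itemize}
\item The associator carries the iterate of the chosen families to their product, as in Theorem \ref{thm:assoc}.
\item The tensor structure of the action of $h$ compares the transform of $\cY_{g_1,g_2}$ by $h$ with $\cY_{hg_1h^{-1},hg_2h^{-1}}$.
\item For the braiding, continue $\cY_{g_1,g_2}$ as $z_1$ passes below $z_2$. This changes the trivialization at $z_2$ by $g_1$, and gives an admissible family for the pair $(g_1g_2g_1^{-1},g_1)$. The braiding $W_1\boxtimes W_2\to{}^{g_1}W_2\boxtimes W_1$ carries it to the chosen family.
\end{itemize}

For general objects, we substitute the operators $p_i$ for the input momenta. This is done pointwise in the variables of $\Sigma(E)$, and by a finite Taylor expansion on $K_0$. The resulting operators are among those listed in Section \ref{sec:sigma}, so they are continuous isomorphisms. They commute with the output momentum, because standard operators act over $Z^*$.

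We next check naturality. Each factor of a standard operator that involves the $p_i$ can be written as the value at $s=1$ of a one-parameter group $U_s$ of phases or shears. Its generator is a polynomial in the $p_i$, the remaining variables and their derivatives. A tensor product $\varphi$ of morphisms commutes with this generator. Hence $U_{-s}\varphi U_s$ has zero derivative in $s$, and $\varphi$ commutes with $U_1$.

Because the substitution is pointwise, it suffices to verify the axioms for irreducible modules with variable momenta. Each vertex of a coherence diagram gives an admissible family by iterated sewing. By Proposition \ref{prop:sew}, each edge is a standard operator that carries the family at its source to the family at its target, after parallel transport and a change of trivializations. The two routes around the diagram give homotopic paths of configurations and the same changes of trivializations. For the pentagon, all the paths lie in the contractible set of ordered real configurations. For the two hexagons, the homotopy moves a point past a pair of points either at once or in two steps. For the compatibilities with the $G$-action, both routes follow the same path and apply the same element of $G$. In every case, the uniqueness in Proposition \ref{prop:change} shows that the two composites agree.

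We now compute $e=\dim E_{g,h}$. Put $n=\dim(\h^g\cap\h^h)$. The Euler characteristic of $X$ gives $\dim\Lambda=d+n$. The relations among the small loops come from the global flat sections, so
\[
\dim Z=\dim\h^g+\dim\h^h+\dim\h^{gh}-n.
\]
Since $\dim\fa=\frac12(\dim\Lambda+\dim Z)$, we obtain $e=\frac12(\ell(g)+\ell(h)-\ell(gh))$. This proves (1). In particular $E_{1,g}=E_{g,1}=0$, and tensoring with $M(1)=F_{1,0}$ on either side is isomorphic to the identity functor. Thus $M(1)$ is a unit object.

For (2), suppose first that the three momenta do not define a functional on $Z$. Then both spaces are zero. Otherwise they define an affine subspace of $(E_{g,h})_\C$. A function in $\Sigma$ that vanishes on a hyperplane $x_1=c$ is divisible in $\Sigma$ by $x_1-c$. Hence $\Hom(W_1\boxtimes W_2,W_3)$ is the continuous dual of the space $\Sigma$ of this affine subspace. Applying such a functional to $\cY_{g,h}$ gives an intertwining operator. By Proposition \ref{prop:gauss}(2), this map is injective and has dense image. A dense subspace of a finite-dimensional space is the whole space, so (2) follows.

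Finally, (3) follows from Theorem \ref{thm:assoc} and the definition of the constraints.
\end{proof}

\section{The $\Z_2$-orbifold and the Tambara--Yamagami category}

In this section $G=\{\pm1\}$. We write $F_\lambda=M(1,\lambda)$ and $T=M(1)(\theta)$, with lowest weight vectors $e^\lambda$ and $\sigma$. For three punctures we have $\Lambda=Z$, so all the fusion rules are $0$ or $1$. We normalize the intertwining operators by
\begin{equation}\label{eq:norm}
\begin{aligned}
\cY(e^\lambda,z)e^\mu&=z^{\lambda\mu}(e^{\lambda+\mu}+\cdots),&
\cY(e^\lambda,z)\sigma&=(4z)^{-\lambda^2/2}(\sigma+\cdots),\\
\cY(\sigma,z)e^\lambda&=(4z)^{-\lambda^2/2}(\sigma+\cdots),&
\cY(\sigma,z)\sigma&=z^{-d/8}(z/4)^{x^2/2}(e^x+\cdots).
\end{aligned}
\end{equation}
Here $x$ is the variable of $T\boxtimes T=M(1)\otimes\Sigma(\h_\R)$. In a triple product with two twisted factors, $x$ always denotes the output momentum.

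\begin{theorem}\label{thm:TY}
The families \eqref{eq:norm} are admissible. With this choice, the associators that differ from the identity are
\[
a_{F_\lambda,T,F_\mu}=e^{\pi i\lambda\mu},\qquad a_{T,F_\lambda,T}=e^{\pi i\lambda x},\qquad
(a_{T,T,T}f)(x)=2^{-d/2}\int_{\h_\R}e^{-\pi ixx'}f(x')\,dx'.
\]
The crossed braidings are
\[
c_{F_\lambda,F_\mu}=e^{\pi i\lambda\mu},\qquad c_{F_\lambda,T}=c_{T,F_\lambda}=e^{-\pi i\lambda^2/2},\qquad c_{T,T}=e^{\pi i(x^2/2-d/8)}.
\]
The tensor structure of $\theta$ is given by $x\mapsto-x$ on $T\boxtimes T$ and is trivial otherwise.
\end{theorem}

\begin{proof}
If there are no twisted punctures, the value on $v$ is $\prod_{i<j}(z_i-z_j)^{\lambda_i\lambda_j}$. This satisfies \eqref{eq:logf}, and the associator is trivial.

Suppose that there are two twisted punctures $q_1,q_2$. Put $s=\sqrt{(y-q_1)/(y-q_2)}$, or $s=\sqrt{y-q_1}$ if $q_2=\infty$, using a branch on the lower half-plane. Let $s_i$ and $s_i'$ be the values of $s$ and $ds/dt_i$ at the untwisted punctures. Then
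\[
\omega_\xi=\sum_i\lambda_i\,d\log\frac{s-s_i}{s+s_i}.
\]
Integrate this form from $q_1$ to $z_i$ and apply \eqref{eq:logf}. Up to a constant and a constant real quadratic phase, a flat admissible family has
\begin{equation}\label{eq:two}
\Psi(v)=(q_1-q_2)^{-d/8}\prod_i\Big(\frac{s_i'}{2s_i}\Big)^{\lambda_i^2/2}\prod_{i<j}\Big(\frac{s_i-s_j}{s_i+s_j}\Big)^{\lambda_i\lambda_j}.
\end{equation}
The first factor is the two-point function of $\sigma$, and it is omitted if $q_2=\infty$. With one untwisted puncture, \eqref{eq:two} gives the last three formulas of \eqref{eq:norm}.

With two untwisted punctures, place the inputs at $z_1>z_2>0$. We compare the leading terms of \eqref{eq:two} as $z_2\to0$ and as $z_2\to z_1$. If the ratio of the two $s_i$ is real, we may take all the factors to be positive. Both leading terms then agree with \eqref{eq:norm}, so the associator is trivial. The ratio fails to be real only for $(F_\lambda,T,F_\mu)$ and $(T,F_\lambda,T)$. In both cases the last factor of \eqref{eq:two} is
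\[
\Big(\frac{\sqrt{z_1-z_2}+i\sqrt{z_2}}{\sqrt{z_1-z_2}-i\sqrt{z_2}}\Big)^{\lambda\nu},
\]
with $\nu=\mu$ and $\nu=x$, respectively. This factor moves from $1$ to $e^{\pi i\lambda\nu}$, which gives the first two associators.

Now suppose that all four punctures are twisted, and set $z_1=1$ and $z_2=z$. Let $\Psi^{\rm pr}_x$ and $\Psi^{\rm it}_{x'}$ be the product and the iterate, indexed by their intermediate momenta. Let $\delta_1=[0,z]$ and $\delta_2=[z,1]$, approached from the lower half-plane. The counterclockwise loop around $\delta_j$ is the cycle $2\delta_j$. Letting the coefficient run over a basis of $\h_\R$, we have
\[
P_{\delta_1}\Psi^{\rm pr}_x=\tfrac x2\Psi^{\rm pr}_x,\qquad
P_{\delta_2}\Psi^{\rm it}_{x'}=\tfrac{x'}2\Psi^{\rm it}_{x'},\qquad
2\delta_2\cdot\delta_1=1.
\]
Let $\omega$ be the multiple of $dy/\sqrt{y(y-z)(1-y)}$ with $\int_{\delta_1}\omega=\pi i$. Then $\int_{\delta_2}\omega=\pi\kappa$, where $\kappa=\kappa(z)>0$ and $\kappa(1/2)=1$. By \eqref{eq:logf},
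\[
\Psi^{\rm pr}_x(v)=f_1(z)e^{-\pi\kappa x^2/2},\qquad
\Psi^{\rm it}_{x'}(v)=f_2(z)e^{-\pi x'^2/(2\kappa)}.
\]
No quadratic phase occurs, because the leading terms in \eqref{eq:norm} are positive for real momenta. In particular, $P_{\delta_1}\Psi^{\rm it}=\frac1{2\pi i}\partial_{x'}\Psi^{\rm it}$. It follows that
\[
\int_{\h_\R}e^{-\pi ixx'}\,\Psi^{\rm it}_{x'}\,dx'
\]
is a flat block on which $P_{\delta_1}$ acts by $x/2$. It is therefore a constant multiple of $\Psi^{\rm pr}_x$. Evaluating on $v$ shows that the multiple is $(2\kappa)^{d/2}f_2/f_1$.

The map $y\mapsto1-y$ exchanges the two polarizations. Hence $f_2(z)$ and $f_1(1-z)$ satisfy the same first order linear equation. Both have leading term $(1-z)^{-d/8}$ at $z=1$, so they are equal. Taking $z=1/2$ shows that the multiple is $2^{d/2}$. This gives $a_{T,T,T}$.

For the braidings, continuation replaces $z$ by $e^{-\pi i}z$ in \eqref{eq:norm}, and $c$ removes the resulting phase. Finally, $\theta$ preserves the normalizations \eqref{eq:norm} and changes the signs of all the momenta.
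\end{proof}

The equivariantization $\cC^{\Z_2}$ is a braided tensor category. Taking the invariants of an equivariant object gives an $M(1)^+$-module. The two equivariant structures on $F_0$ give $M(1)^\pm$, and the two on $T$ give $T^\pm=M(1)(\theta)^\pm$. The object $F_\lambda\oplus F_{-\lambda}$ gives $M(1,\lambda)$. These are all the irreducible $M(1)^+$-modules (\cite{DN}).

\begin{corollary}\label{cor:orb}
In $\cC^{\Z_2}$, for $\lambda\neq0$ and signs $\varepsilon,\varepsilon'$, we have
\begin{align*}
M(1)^-\boxtimes T^{\pm}&=T^{\mp},\\
M(1,\lambda)\boxtimes T^\pm&=T^+\oplus T^-,\\
T^\varepsilon\boxtimes T^{\varepsilon'}&=\big\{f\in M(1)\otimes\Sigma(\h_\R):\ \theta f(-x)=\varepsilon\varepsilon'f(x)\big\}.
\end{align*}
For $d=1$, the category $\cC^{\Z_2}$ contains the category of $C_1$-cofinite $M(1)^+$-modules as a full braided tensor subcategory.
\end{corollary}

\begin{proof}
The formulas follow from \eqref{eq:tensor} and the tensor structure of $\theta$. The untwisted objects of $\cC$ with $E=0$ form the usual braided tensor category of finite length $M(1)$-modules. For $d=1$, its equivariantization is braided equivalent to the category of $C_1$-cofinite $M(1)^+$-modules by \cite[Section 4.3]{ALY}.
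\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:estimate}}\label{app}

Choose orthonormal oscillator coordinates $u=(u_j)$ for the factors that are not fixed, and let $r_j>0$ be the level of $u_j$. The norm of a functional is the $L^2$-norm of its generating function with respect to the standard complex Gaussian measure. By the definition of $\psi_\xi$, the generating function of $\psi_\xi\circ\epsilon^{\mathsf N}$ is
\[
P(u)\exp\big(b\cdot u+\tfrac12\,u^tAu\big).
\]
Here $b$ and $A$ are given by the coefficients of $\omega_\xi^{\rm reg}$ and $B^{\rm reg}$. The factor $P$ accounts for the fixed vectors. It is a polynomial in $\xi$ and in finitely many linear forms in $u$, whose coefficients again come from $B^{\rm reg}$.

Cauchy's estimates give a constant $C_0$, depending only on the configuration, such that
\[
|b_j|\leq C_0|\xi|(C_0\epsilon)^{r_j},\qquad |A_{jl}|\leq C_0(C_0\epsilon)^{r_j+r_l}.
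\]
The coefficients of the linear forms in $P$ are $O((C_0\epsilon)^{r_j})$. We have $r_j\in|G|^{-1}\Z_{>0}$, and each level occurs at most $d$ times. Hence $\|b\|/|\xi|$ and the Hilbert--Schmidt norm of $A$ tend to zero with $\epsilon$. For small $\epsilon$, the linear forms in $P$ are square summable.

For any finite set of the coordinates,
\[
\mathbb E\,|e^{b\cdot u}|^6=e^{9\|b\|^2},\qquad
\mathbb E\,|e^{u^tAu/2}|^6=\det(1-9A^*A)^{-1/2},
\]
and $\mathbb E|P|^6$ is bounded by a polynomial in $|\xi|$. H\"older's inequality gives the required bound, uniformly in the finite set. Letting the set increase proves the first statement.

By \eqref{eq:wick}, inserting a current at $y$ adds one more linear form to $P$, coming from the expansion of $B(y,\cdot)$. Its coefficients decrease geometrically when $|t_i(y)|>2\epsilon$, locally uniformly in $y$. This proves the second statement. \qed

\end{document}
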